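# The spectra of Tyler's and Maronna's M-estimators to order 1/n: Tracy–Widom laws and central limit theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the dimension is proportional to the sample size $n$, robust M-estimators of scatter are known to be close to classical random matrices in operator norm. The error, about $n^{-1/2}$, is too large to determine the fluctuations of the spectrum. We show that the eigenvalues are much closer. For every elliptical law and every shape matrix, each eigenvalue of Tyler's estimator equals the corresponding eigenvalue of a Wishart matrix up to a relative error $n^{-1+\varepsilon}$. The exponent is optimal. The analogous statement holds for Maronna's estimators under a delocalization condition, for which we give explicit criteria. We obtain Tracy–Widom laws and central limit theorems for linear spectral statistics for both estimators.

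## 1. Introduction

### 1.1 Setting

The data are real ($\beta=1$) or complex ($\beta=2$), and $c=p/n\in[c_-,c_+]\subset(0,1)$. Let $g_1,\dots,g_n$ be independent centred Gaussian vectors with $\mathbb E g_ig_i^*=I_p/n$, circular if $\beta=2$. We observe
$$x_i=\sqrt{p\tau_i}\,\Sigma^{1/2}g_i/\|g_i\|,$$
where $\tau_i>0$ and $\Sigma$ has eigenvalues $\sigma_1\ge\dots\ge\sigma_p>0$. This is the general centred elliptical model without an atom at zero. Except in Theorem 5(b), we condition on the $\tau_i$ and treat them as deterministic.

An M-estimator of scatter is a positive definite solution of
$$\hat C=\frac1n\sum_{i=1}^n u\Big(\frac1p x_i^*\hat C^{-1}x_i\Big)x_ix_i^*. \tag{1}$$
Put $\phi(s)=su(s)$.

**Tyler's estimator** has $u(s)=1/s$. It does not depend on the $\tau_i$. Almost surely it exists and is unique up to a scalar [Ty, KT, PC+].

For **Maronna's estimator** [Ma] we assume the following.

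- **(M1)** The function $u:[0,\infty)\to(0,\infty)$ is continuous and nonincreasing, and $t\mapsto\log u(e^t)$ is $C^2$ with bounded second derivative. Also $\phi'>0$ and $1<\phi_\infty:=\phi(\infty)<1/c_+$.
- **(M2)** There are constants $0<\tau_-<\tau_+$, $\kappa_1<1-1/\phi_\infty$ and $\kappa_2<1/\phi_\infty$ such that at most $\kappa_1n$ of the $\tau_i$ are below $\tau_-$ and at most $\kappa_2n$ are above $\tau_+$.

The standard example is $u(s)=(1+\alpha)/(\alpha+s)$ with $0<\alpha<1/c_+-1$. Condition (M2) holds eventually, almost surely, for any i.i.d. positive $\tau_i$. No moments are needed.

For both estimators define $v$ and $\ell$ by
$$y=\frac{s}{1-c\phi(s)},\qquad v(y)=u(s),\qquad \ell(y)=\frac{yv(y)}{1+cyv(y)}=\phi(s).$$
Let $\gamma$ solve $n^{-1}\sum_i\ell(\tau_i\gamma)=1$. The solution is unique in Maronna's case, and in Tyler's case we choose $\gamma=1/(1-c)$. Put
$$w_i=\tau_iv(\tau_i\gamma),\qquad X=\Sigma^{1/2}[\sqrt{w_1}g_1,\dots,\sqrt{w_n}g_n],\qquad S=XX^*.$$
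In Tyler's case $w_i=1$, so $S$ is a Wishart matrix with mean $\Sigma$.

The deterministic equivalent $\mu_n$ of the spectral distribution of $S$ has Stieltjes transform $-(pz)^{-1}\sum_a(1+\sigma_a\tilde m)^{-1}$. Here $(m,\tilde m)$ is the solution in the upper half-plane of
$$m=-\frac1{nz}\sum_a\frac{\sigma_a}{1+\sigma_a\tilde m},\qquad \tilde m=-\frac1{nz}\sum_i\frac{w_i}{1+w_im};\tag{2}$$
see [PS]. Let $\lambda_+$ be the right endpoint of the support of $\mu_n$. We call $\Sigma$ *well conditioned* if its eigenvalues stay in a fixed compact subset of $(0,\infty)$.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-D})$ for every $D$. We write $A\prec B$, or $A=O_\prec(B)$, if $|A|\le n^\varepsilon B$ w.o.p. for every $\varepsilon>0$, uniformly in all indices.

### 1.2 Previous results

Couillet, Pascal and Silverstein [CPS] proved that Maronna's estimator satisfies $\|\hat C-\hat S\|\to0$, where
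$$\hat S=\frac1n\sum_iv(\tau_i\gamma)x_ix_i^*.$$
One of their motivations was signal detection by extreme eigenvalues. They left open the treatment of Tyler's estimator and the fluctuations of functionals of $\hat C$.

Zhang, Cheng and Singer [ZCS] proved the first-order result for Tyler's estimator. Quantitative versions appear in [GLN, LC, RKN]. They control the weights in (1), and hence the operator norm error, at the scale $n^{-1/2}$ up to logarithms. Lau and Ramachandran [LR], improving on Franks and Moitra [FM], obtained optimal-order bounds for the distance from Tyler's estimator to $\Sigma$.

At second order, Couillet, Kammoun and Pascal [CKP] treated bilinear forms $a^*\hat C^kb$ of a regularized Tyler estimator, with $a,b$ deterministic. Tracy–Widom laws are known for sample covariance matrices of elliptical and more general vectors [WXYZ, DX, CL]. These are sums of independent terms, unlike (1).

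Soft-edge eigenvalues fluctuate at the scale $n^{-2/3}$, and linear statistics of Wishart matrices fluctuate at the scale $1$. A norm error of $n^{-1/2}$ allows errors of $n^{-1/2}$ and $n^{1/2}$ in these quantities. To my knowledge, no limit law for either quantity was known for either estimator in the proportional regime.

### 1.3 New results

Let $\lambda_k(A)$ be the $k$th largest eigenvalue of $A$ and $\mathbf e_k(A)$ a corresponding unit eigenvector. Put
$$\mathrm{gap}_k=1\wedge\min_{l\ne k}|\lambda_l(S)/\lambda_k(S)-1|.$$

**Theorem 1 (Tyler).** Let $T$ be Tyler's estimator, scaled so that $\operatorname{tr}T=\operatorname{tr}S$. Uniformly over all positive definite $\Sigma$, and simultaneously for all $k\le p$,
$$\frac{\lambda_k(T)}{\lambda_k(S)}-1\prec\frac1n,\qquad \sin\angle\big(\mathbf e_k(T),\mathbf e_k(S)\big)\prec\frac1{\sqrt{n\,\mathrm{gap}_k}}.\tag{3}$$

There is no assumption on the condition number, spikes or limiting spectrum of $\Sigma$. Hence every limit theorem for Wishart eigenvalues at a relative scale $n^{-1+\varepsilon}$ or larger also holds for $T$. This includes the laws at all regular soft edges and the Baik–Ben Arous–Péché transition [BBP].

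For Maronna's estimator we need to exclude eigenvalues carried by a few observations with exceptional weights. Call a deterministic set $\mathcal I\subset(0,\infty)$ *delocalized* if, for every $\varepsilon>0$,
$$z\,\big[(X^*X-z)^{-1}\big]_{ii}\prec1\tag{4}$$
uniformly in $i$ and in $z=\lambda(1+\mathrm i\eta)$ with $\lambda\in\mathcal I$ and $n^{-1+\varepsilon}\le\eta\le1$.

Call the list $(w_i)$ *thick* if, for every $a>0$,
$$\lim_{s\downarrow0}\ \liminf_{n\to\infty}\ \min_{i:\,w_i\ge a}\ \frac1n\sum_j\frac1{s^2+(w_i-w_j)^2}=\infty .$$
This is a version of a condition of Ajanki, Erdős and Krüger [AEK]. Equal weights are thick. The weights are also almost surely thick if the $\tau_i$ are i.i.d. with finitely many values, or with a density bounded below on a compact interval that supports it.

**Theorem 2 (Maronna).** Assume (M1) and (M2). Then w.o.p. (1) has a unique solution. If $\mathcal I$ is delocalized, then (3) holds with $\hat C$ or $\hat S$ in place of $T$, simultaneously for all $k$ with $\lambda_k(S)\in\mathcal I$. Moreover:

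(a) If the weights are thick, $(0,\infty)$ is delocalized, uniformly over all $\Sigma$.

(b) Let $\beta=1$ and let $\Sigma$ be well conditioned. Suppose that $1+m(\lambda_+)\max_iw_i$ and $1+\tilde m(\lambda_+)\sigma_1$ are bounded below by a positive constant. Then a neighbourhood of $\lambda_+$ of fixed size is delocalized.

For a list $t=(t_j)$ of positive numbers and an integer $N$, choose $\xi\in(0,1/\max t_j)$ so that the numbers $\omega_j=t_j\xi/(1-t_j\xi)$ satisfy $\sum\omega_j^2=N$. Set
$$\mathsf e(t,N)=\frac1\xi\Big(1+\frac1N\sum_j\omega_j\Big),\qquad \mathsf s(t,N)=\frac{N^{-2/3}}{\xi}\Big(1+\frac1N\sum_j\omega_j^3\Big)^{1/3}.$$
Call $(t,N)$ *subcritical* if $\limsup\xi\max t_j<1$. Let $T_0=pT/\operatorname{tr}T$ be the usual normalization of Tyler's estimator.

**Corollary 3 (Tracy–Widom laws).**

(a) If $\Sigma$ is well conditioned, $\operatorname{tr}\Sigma=p$ and $(\sigma,n)$ is subcritical, then
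$$\frac{\lambda_1(T_0)-\mathsf e(\sigma,n)}{\mathsf s(\sigma,n)}\Rightarrow \mathrm{TW}_\beta .$$
In particular, if $\Sigma=I$, then for arbitrary radii
$$n^{2/3}\,\frac{\lambda_1(T_0)-(1+\sqrt c)^2}{(1+\sqrt c)(1+1/\sqrt c)^{1/3}}\Rightarrow\mathrm{TW}_\beta .$$

(b) If $\beta=1$, $\Sigma=I$ and $(w,p)$ is subcritical, Maronna's estimator satisfies
$$\frac{\lambda_1(\hat C)/c-\mathsf e(w,p)}{\mathsf s(w,p)}\Rightarrow\mathrm{TW}_1 .$$

(c) Let $\beta=1$. Suppose that the lists $(w_i)$ and $(\sigma_a)$ are thick and lie in a fixed compact subset of $(0,\infty)$. Then $(\varpi p)^{2/3}(\lambda_1(\hat C)-\lambda_+)\Rightarrow\mathrm{TW}_1$, where the density of $\mu_n$ behaves as $\pi^{-1}\varpi\sqrt{\lambda_+-x}$ at $\lambda_+$.

In (b), $\tau_i=\|x_i\|^2/p$ is observed, so the centring and scaling can be computed from the data.

In the next two theorems, $\Sigma$ is well conditioned, its spectral distribution converges, $c\to c_0$, and $f$ is real analytic on $(0,\infty)$. For Wishart $S$, let $\mu=\lim\mu_n$. Bai and Silverstein [BS] proved that
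$$\operatorname{tr}f(S)-p\int f\,d\mu_n\Rightarrow N(\mathfrak m(f),\mathfrak v(f)),$$
with explicit $\mathfrak m$ and $\mathfrak v$.

**Theorem 4 (linear statistics, Tyler).** We have $\operatorname{tr}f(T)-\operatorname{tr}f(S)\to\mathfrak b(f)$ in probability, where
$$\mathfrak b(f)=\frac{c_0}{\beta(1-c_0)}\iint xy\,\frac{f'(x)-f'(y)}{x-y}\,\mu(dx)\mu(dy).$$
If $\operatorname{tr}\Sigma=p$ and $\tilde f(x)=f(x)-x\int tf'(t)\mu(dt)$, then
$$\operatorname{tr}f(T_0)-p\int f\,d\mu_n\Rightarrow N\big(\mathfrak m(\tilde f)+\mathfrak b(f),\ \mathfrak v(\tilde f)\big).$$

Since $\mathfrak b(x^2)>0$, the rate $1/n$ in (3) cannot be improved. The proof also shows that $\|T-S\|$ is at least of order $n^{-1/2}$, so (3) cannot follow from a norm estimate.

For example, for real spherical data, John's sphericity statistic satisfies
$$\frac np\operatorname{tr}(T_0-I)^2-p\Rightarrow N\Big(1+\frac2{1-c_0},\,4\Big).$$
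The limit for the trace-normalized Wishart matrix is $N(1,4)$.

**Theorem 5 (linear statistics, Maronna).** Assume (M1).

(a) Under (M2), $\operatorname{tr}f(\hat C)-\operatorname{tr}f(S)\prec1$. No delocalization is needed.

(b) Let the $\tau_i$ be i.i.d. copies of any positive random variable $\tau$, independent of the $g_i$. Use $c_0$ in the definitions of $v$ and $\ell$. Put $w(\tau,\gamma)=\tau v(\tau\gamma)$, let $\mathbb E\ell(\tau\gamma_0)=1$, and let $m_0$ be the limit of $m$ in (2). Define
$$\Lambda(w)=-\frac1{2\pi\mathrm i}\int_0^w\!\oint\frac{f'(z)m_0(z)}{1+tm_0(z)}\,dz\,dt,\qquad \varkappa=\frac{\partial_\gamma\mathbb E\Lambda(w(\tau,\gamma))}{\partial_\gamma\mathbb E\ell(\tau\gamma)}\bigg|_{\gamma_0},$$
where the contour closely surrounds a sufficiently large compact interval of $(0,\infty)$. Then, for deterministic $a_n$ specified in the proof,
$$\frac{\operatorname{tr}f(\hat C)-a_n}{\sqrt n}\Rightarrow N\Big(0,\ \operatorname{Var}\big[\Lambda(w(\tau,\gamma_0))-\varkappa\,\ell(\tau\gamma_0)\big]\Big).$$

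We do not determine bulk gap distributions, or the order-one limit of Maronna's linear statistics conditionally on the radii.

### 1.4 Method

We first show that $\hat C=X\operatorname{diag}(1+\delta_i+O_\prec(1/n))X^*$, where $\delta_i$ is a centred quadratic form in $g_i$ (Section 3). If the $\delta_i$ were independent of each other and of $X$, the noncommutative Khintchine inequality would bound $X\operatorname{diag}(\delta)X^*$ relative to $|S-\lambda|+\eta\lambda$.

The $\delta_i$ are in fact functions of $X$. However, each is a Gaussian divergence, and this lets us prove the same bound by integration by parts (Section 4). The min–max principle then compares the eigenvalues one at a time.

The coupling with underlying Gaussian vectors is also used in [ZCS, DP]. Lemma 6 is a fluctuation averaging estimate in the spirit of [EKY, CKP]. Section 4 adapts the integration-by-parts proof of the noncommutative Khintchine inequality; see [Tr].

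## 2. Preliminaries

Constants $C,\kappa>0$ may change from line to line. In Sections 2–5 they do not depend on $\Sigma$. Inequalities between Hermitian matrices refer to the semidefinite order, and $\|\cdot\|_F$ is the Frobenius norm.

By (M2),
$$(1-\kappa_1)\ell(\tau_-\gamma)\le1\le\ell(\tau_+\gamma)+\kappa_2\phi_\infty,$$
so $\gamma\asymp1$. The function $yv(y)$ is increasing and bounded. Hence $w_i\le C$ for all $i$, and $w_j\ge\kappa$ on $J=\{j:\tau_j\ge\tau_-\}$. Also $|J|/n\ge1/\phi_\infty>c_+$. In Tyler's case let $J$ contain all indices.

Put
$$B=\sum_jw_jg_jg_j^*,\qquad B_i=B-w_ig_ig_i^*,\qquad Q=B^{-1},\qquad Q_i=B_i^{-1},\qquad q_i=g_i^*Q_ig_i .$$
Then $Q_ig_i=(1+w_iq_i)Qg_i$. The standard bounds on extreme singular values of Gaussian matrices give, w.o.p. for all $i,j$,
$$\kappa I\le\sum_{l\in J\setminus\{i,j\}}w_lg_lg_l^*\le B\le CI,\qquad \kappa\le\|g_i\|\le C.\tag{5}$$
If $M$ and $y$ are independent of $g_i$, the Hanson–Wright inequality and Gaussian tails give
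$$g_i^*Mg_i-\tfrac1n\operatorname{tr}M\prec n^{-1}\|M\|_F,\qquad y^*g_i\prec n^{-1/2}\|y\|.\tag{6}$$

Call a family $(\delta_i)$ *admissible* if
$$\delta_i=g_i^*M_ig_i-\tfrac1n\operatorname{tr}M_i,\qquad M_i=\alpha_iQ_i+\alpha_i'I,$$
with bounded deterministic real $\alpha_i,\alpha_i'$. Write $\dot g_i=M_ig_i$. Let $D_i$ be the derivative at $t=0$ under $g_i\mapsto g_i+t\dot g_i$, with the other vectors fixed. Since $M_i$ is independent of $g_i$, Gaussian integration by parts gives
$$\mathbb E[\delta_iF]=\frac1{\beta n}\mathbb E[D_iF].\tag{7}$$

**Integrability.** Whenever we use (7), $F$ is smooth in $g_i$, and $F$ and its gradient grow polynomially, for almost every value of the other vectors. All quantities involved are bounded by fixed powers of
$$\Xi=n+\max_i\|g_i\|+\max_{i,j}\operatorname{tr}\Big(\sum_{l\in J\setminus\{i,j\}}g_lg_l^*\Big)^{-1}.$$
The diagonal entries of these inverse Wishart matrices are scaled inverse chi-square variables with at least $\kappa n$ degrees of freedom. So every fixed moment of $\Xi$ is polynomially bounded for large $n$. This justifies (7). It also lets us insert $\prec$-bounds into expectations, at the cost of a factor $n^\varepsilon$ and an additive error $n^{-D}$.

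For $i\ne j$ and $A\in\{Q,Q_j\}$ we have
$$g_j^*Ag_i\prec n^{-1/2},\qquad g_j^*A\dot g_i\prec n^{-1/2}.\tag{8}$$
Indeed, let $A'$ be the same inverse with the $i$th sample removed. Then
$$A=A'-\frac{w_iA'g_ig_i^*A'}{1+w_ig_i^*A'g_i},$$
and (6) applies to $g_j^*A'g_i$ and $g_j^*A'M_ig_i$.

For these $A$ we also have $D_iA=-w_iA(g_i\dot g_i^*+\dot g_ig_i^*)A$. Thus (5), (6) and (8) give
$$\delta_i\prec n^{-1/2},\qquad D_i\delta_i=2\|\dot g_i\|^2\prec1,\qquad D_i\delta_j\prec n^{-1}\quad(j\ne i).\tag{9}$$

**Lemma 6.** Let $\delta$ be admissible. For bounded deterministic real $t_j$, and for each $i$,
$$\frac1n\sum_jt_j\delta_j\prec\frac1n,\qquad \sum_{j\ne i}w_j|g_j^*Qg_i|^2\delta_j\prec\frac1n .$$

*Proof.* Both sums have the form $Z=\sum_jf_j\delta_j$ where, for distinct $j,k$ in the range of summation,
$$f_j\prec n^{-1},\qquad D_jf_j\prec n^{-1},\qquad D_kf_j\prec n^{-3/2}.$$
For the second sum this follows from (8), which gives $D_j(g_j^*Qg_i)\prec n^{-1/2}$, and $D_k(g_j^*Qg_i)\prec n^{-1}$ for $k\notin\{i,j\}$.

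By (9), $D_jZ\prec n^{-1}$ for $j$ in the range of summation. For fixed $d\ge1$, (7) therefore gives
$$\begin{aligned}\mathbb EZ^{2d}&=\frac1{\beta n}\sum_j\mathbb E\big[(D_jf_j)Z^{2d-1}+(2d-1)f_j(D_jZ)Z^{2d-2}\big]\\&\le n^{\varepsilon}\,\mathbb E\big[n^{-1}|Z|^{2d-1}+n^{-2}|Z|^{2d-2}\big]+n^{-D}.\end{aligned}$$
Hölder's inequality yields $\|Z\|_{L^{2d}}\le Cn^{-1+\varepsilon}$. Markov's inequality finishes the proof. ∎

## 3. The weights to order 1/n

Put
$$r_i=\frac{\|g_i\|^2}c,\qquad \zeta_i=q_i-\frac1n\operatorname{tr}Q_i,\qquad \chi_i(t)=\log\frac{v(\tau_i\gamma e^t)}{v(\tau_i\gamma)},\qquad\theta_i=-\chi_i'(0).$$
The change of variables $\log s\mapsto\log y$ in Section 1.1 has derivative in $[1,C]$ and bounded second derivative. Hence $|\chi_i''|\le C$. Since $v$ is nonincreasing and $yv(y)$ is nondecreasing, $\theta_i\in[0,1]$.

In Maronna's case, $\phi'>0$ gives $\theta_i\le1-\kappa$ on $J'=\{i:\tau_-\le\tau_i\le\tau_+\}$, and $|J'|\ge\kappa n$ by (M2). In Tyler's case $\chi_i(t)=-t$.

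Define the admissible family
$$\delta_i=-\frac{\theta_i}{c\gamma}\zeta_i-(1-\theta_i)(r_i-1).\tag{10}$$

**Proposition 7.** W.o.p., (1) has a solution $X\operatorname{diag}(e^{h_i})X^*$ with $\|h-\delta\|_\infty\prec1/n$. In Maronna's case it is the only solution.

*Proof.* **Step 1: the trace of $Q$.** Let $\varphi(t)=n^{-1}\sum_iw_it/(1+w_it)$. By the definition of $\gamma$,
$$\varphi(c\gamma)=c=\frac1n\operatorname{tr}BQ=\frac1n\sum_i\frac{w_iq_i}{1+w_iq_i}.$$
With $\bar q=n^{-1}\operatorname{tr}Q$ we have $q_i=\bar q+\zeta_i+O_\prec(1/n)$. Since $\varphi'$ is bounded below on bounded subsets of $[0,\infty)$, it follows that $\bar q-c\gamma\prec n^{-1/2}$. Taylor expansion at $c\gamma$ now gives
$$\frac1n\sum_i\frac{w_i}{(1+w_ic\gamma)^2}(\bar q-c\gamma+\zeta_i)\prec\frac1n .$$
Lemma 6, applied to $\zeta$, shows that $\bar q-c\gamma\prec1/n$. Thus
$$q_i=c\gamma+\zeta_i+O_\prec(1/n).\tag{11}$$

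**Step 2: the fixed point equation.** Following the leave-one-out rewriting in [CPS], define
$$B_i(h)=\sum_{j\ne i}w_je^{h_j}g_jg_j^*,\qquad F_i(h)=\log\frac{g_i^*B_i(h)^{-1}g_i}{c\gamma},$$
$$\Phi_i(h)=\chi_i\big(F_i(h)-\log r_i\big)-\log r_i .$$
If $h=\Phi(h)$, then $\hat C=X\operatorname{diag}(e^{h_i})X^*$ solves (1). To see this, put $y_i=\tau_i\gamma e^{F_i(h)}/r_i$. Then $\hat C=n^{-1}\sum v(y_i)x_ix_i^*$, and the Sherman–Morrison formula gives
$$s_i:=\frac1px_i^*\hat C^{-1}x_i=\frac{y_i}{1+cy_iv(y_i)}.$$
This is the inverse of the change of variables defining $v$. So $u(s_i)=v(y_i)$.

Let $\Theta=\operatorname{diag}(\theta_i)$, and let $P$ be the stochastic matrix with
$$P_{ii}=0,\qquad P_{ij}=w_j|g_j^*Q_ig_i|^2/q_i\quad(j\ne i).$$
For $\|h\|_\infty\le1/10$ we have $\pm(B_i(h)-B_i)\le2\|h\|_\infty B_i$. Expanding the inverse gives
$$F_i(h)=F_i(0)-(Ph)_i+O(\|h\|_\infty^2).$$
Together with (11), this yields, in the sup norm and uniformly in $h$,
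$$\Phi(h)=\delta+\Theta Ph+O(\|h\|_\infty^2)+O_\prec(1/n).$$
Lemma 6 and $Q_ig_i=(1+w_iq_i)Qg_i$ give $\|P\delta\|_\infty\prec1/n$. Therefore the continuous map $\mathcal R(e)=\Phi(\delta+e)-\delta-\Theta Pe$ satisfies
$$\sup_{\|e\|_\infty\le n^{-1/2}}\|\mathcal R(e)\|_\infty\prec1/n.\tag{12}$$

**Step 3: Maronna's case.** By (5) and (6), w.o.p. for every $i$,
$$\sum_jP_{ij}(1-\theta_j)\ge\kappa\sum_{j\in J'\setminus\{i\}}|g_j^*Q_ig_i|^2=\frac\kappa n\sum_{j\in J'\setminus\{i\}}\|Q_ig_j\|^2+O_\prec(n^{-1/2})\ge\kappa'.$$
Hence $\|(\Theta P)^2\|_{\infty\to\infty}\le1-\kappa'$, and $\|(I-\Theta P)^{-1}\|_{\infty\to\infty}\le C$. By (12) and Brouwer's theorem, $e\mapsto(I-\Theta P)^{-1}\mathcal R(e)$ has a fixed point with $\|e\|_\infty\prec1/n$. Take $h=\delta+e$.

For uniqueness, let $Z,Z'$ be solutions and let $a$ be minimal with $Z\le aZ'$. Denote the corresponding arguments of $u$ by $s_i,s_i'$. If $a>1$, then $u(s_i)\le u(s_i'/a)<au(s_i')$ for every $i$. So $aZ'-Z$ is positive definite, which contradicts minimality. Thus $Z\le Z'$, and by symmetry $Z=Z'$.

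**Step 4: Tyler's case.** The matrix $\Pi=(g_i^*Qg_j)_{i,j}$ is a uniformly distributed projection of rank $p$, and
$$P_{ij}=|\Pi_{ij}|^2\Big/\sum_{l\ne i}|\Pi_{il}|^2\qquad(j\neq i).$$
By invariance under rotations fixing the $i$th coordinate, $(P_{ij})_{j\ne i}$ consists of the squared moduli of the coordinates of a uniform unit vector. So w.o.p. each row of $P$ has at least $3n/4$ entries exceeding $\kappa/n$.

Any two rows therefore share mass at least $\kappa/2$. Consequently $P$ contracts the norm $\max_ie_i-\min_ie_i$ on $\mathbb R^n/\mathbb R\mathbf 1$ by a factor $1-\kappa/2$. So $I-P$ has a bounded inverse on this quotient.

Apply Brouwer's theorem as before, using representatives with $e_1=0$. We obtain $h=\delta+O_\prec(1/n)$ with $h=\Phi(h)+t\mathbf 1$ for some real $t$. Since $\Phi_i=-F_i$, this says that $e^{h_i}g_i^*B_i(h)^{-1}g_i=c\gamma e^t$ for all $i$. Hence
$$e^{h_i}g_i^*\Big(\sum_je^{h_j}g_jg_j^*\Big)^{-1}g_i=\frac{c\gamma e^t}{1+c\gamma e^t}.$$
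The left sides sum to $p$, which forces $t=0$. ∎

## 4. A Khintchine inequality with dependent coefficients

Write $L_{\lambda,\eta}=|S-\lambda|+\eta\lambda$. The following proposition is the central estimate.

**Proposition 8.** Let $\delta$ be admissible, $\mathcal I$ delocalized, and $E=X\operatorname{diag}(\delta)X^*$. For each $\varepsilon_0>0$, uniformly in $\lambda\in\mathcal I$ and $\eta\in[n^{-1+\varepsilon_0},1]$,
$$\big\|L_{\lambda,\eta}^{-1/2}EL_{\lambda,\eta}^{-1/2}\big\|\prec(n\eta)^{-1/2}.$$

Here and in Section 5 we use the notation
$$N_i=w_i\Sigma^{1/2}g_ig_i^*\Sigma^{1/2},\qquad S_i=S-N_i,$$
$$R(z)=\Sigma^{1/2}(S-z)^{-1}\Sigma^{1/2},\qquad R_i(z)=\Sigma^{1/2}(S_i-z)^{-1}\Sigma^{1/2},\qquad q_i(z)=g_i^*R_i(z)g_i.$$
The Sherman–Morrison formula gives
$$R=R_i-\frac{w_iR_ig_ig_i^*R_i}{1+w_iq_i(z)},\qquad w_ig_i^*Rg_i=1-\frac1{1+w_iq_i(z)}=1+z\big[(X^*X-z)^{-1}\big]_{ii}.\tag{13}$$

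*Proof.* Rescale $\Sigma$ so that $\lambda=1$, and write $L=L_{1,\eta}$.

**Step 1: a rational substitute for $L^{-1}$.** Put $\eta_j=2^j\eta$ and
$$k(x)=\frac1{x+1}+\sum_{j\ge0:\ \eta_j\le1}\frac{\eta_j}{(x-1)^2+\eta_j^2}.$$
Then $k(x)\asymp(|x-1|+\eta)^{-1}$ for $x\ge0$. For the upper bound, split the sum at $\eta_j=|x-1|$ into two geometric series. For the lower bound, use a term with $\eta_j\asymp|x-1|+\eta$ if $|x-1|\le1$, and the term $1/(x+1)$ otherwise.

We can write $k(x)=\sum_{z\in\mathcal Z}c_z(x-z)^{-1}$ with $\mathcal Z=\{-1\}\cup\{1\pm\mathrm i\eta_j\}$. Here $|c_z|\le1$, $|\mathcal Z|\le C\log n$, and $|x-z|^{-1}\le Ck(x)$ for all $z\in\mathcal Z$ and $x\geq 0$. Set
$$K=k(S),\qquad a_i=\sqrt{w_i}K^{1/2}\Sigma^{1/2}g_i,\qquad b_i=\sqrt{w_i}K^{1/2}\Sigma^{1/2}\dot g_i .$$
It suffices to bound
$$H=K^{1/2}EK^{1/2}=\sum_i\delta_ia_ia_i^*.$$
We always have $\|KS\|\le C/\eta$ and $\|K^{1/2}\Sigma^{1/2}\|^2\le C\|Q\|/\eta$. So the integrability remarks of Section 2 apply uniformly in $\Sigma$.

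**Step 2: bounds on $a_i$ and $b_i$.** We claim that
$$\|a_i\|+\|b_i\|\prec1,\qquad \Big\|\sum_i(a_ia_i^*+b_ib_i^*)\Big\|\prec\frac1\eta.\tag{14}$$

First, $\sum a_ia_i^*=KS$. Since $\dot g_i=\alpha_i(1+w_iq_i)Qg_i+\alpha_i'g_i$, on the event (5) we have
$$\sum_iw_i\dot g_i\dot g_i^*\le C(Q+B)\le CB.$$
Thus $\sum b_ib_i^*\le CKS$. This proves the second bound.

By (4) and (13), $(1+w_iq_i(z))^{-1}\prec1$ for all $z\in\mathcal Z$; at $z=-1$ this is automatic. Hence
$$\|a_i\|^2=\sum_zc_zw_ig_i^*R(z)g_i\prec1.$$
Summing over $i$ gives $\operatorname{tr}SL^{-1}\prec n$.

Let $L_i=|S_i-1|+\eta$. The function $x/(|x-1|+\eta)$ has total variation at most $2/\eta\le2n$ on $[0,\infty)$. Eigenvalue interlacing therefore gives $\operatorname{tr}S_iL_i^{-1}\prec n$. On (5) we have $\Sigma\le CS_i$ and $\|M_i\|\le C$. So (6) gives, for $y\in\{g_i,\dot g_i\}$,
$$y^*\Sigma^{1/2}L_i^{-1}\Sigma^{1/2}y\prec\frac1n\operatorname{tr}\Sigma L_i^{-1}\prec1 .$$
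By Cauchy–Schwarz, $y^*R_i(z)y'\prec1$ for $y,y'\in\{g_i,\dot g_i\}$ and $z\in\mathcal Z$. Now (13) gives $\dot g_i^*R(z)\dot g_i\prec1$, and summing over $z$ gives $\|b_i\|^2\prec1$. This proves (14).

**Step 3: derivatives.** Define the Hermitian matrices
$$\begin{aligned}
A_i&=K^{1/2}N_iK^{1/2}=a_ia_i^*,\\
Y_i&=K^{1/2}(D_iN_i)K^{1/2}=a_ib_i^*+b_ia_i^*,\\
Z_i&=K^{-1/2}(D_iK)K^{-1/2}=-\sum_{z\in\mathcal Z}c_zU_zY_iU_z,\\
V_i&=K^{1/2}(D_iE)K^{1/2}=\delta_iY_i+(D_i\delta_i)A_i+\sum_{j\ne i}(D_i\delta_j)A_j,
\end{aligned}$$
where $U_z=K^{-1}(S-z)^{-1}$ has norm at most $C$. We claim that
$$\Big\|\sum_iY_i\Big\|+\Big\|\sum_i\big(A_i^2+Y_i^2+Z_i^2+V_i^2\big)\Big\|\prec\frac1\eta.\tag{15}$$
For $A_i$, $Y_i$ and $Z_i$ this follows from (14) and the relations
$$A_i^2=\|a_i\|^2a_ia_i^*,\qquad \pm Y_i\le a_ia_i^*+b_ib_i^*,$$
$$Y_i^2\le2\|b_i\|^2a_ia_i^*+2\|a_i\|^2b_ib_i^*,\qquad Z_i^2\le C|\mathcal Z|\sum_zU_zY_i^2U_z^*.$$
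The first two terms of $V_i$ are then covered by (9). By (9) and (14), its last term has norm $O_\prec(1/(n\eta))$. The contribution of that term to (15) is $O_\prec(1/(n\eta^2))$, which suffices because $\eta\ge1/n$.

**Step 4: moments.** Fix an integer $d\ge2$. We have
$$\operatorname{tr}H^{2d}=\sum_i\delta_i\operatorname{tr}\big[N_iK(EK)^{2d-1}\big].$$
Apply (7) and the product rule:
$$\begin{aligned}\mathbb E\operatorname{tr}H^{2d}=\frac1{\beta n}\sum_i\mathbb E\Big[&\operatorname{tr}Y_iH^{2d-1}+\sum_{s+t=2d-1}\operatorname{tr}A_iH^sZ_iH^t\\&+\sum_{s+t=2d-2}\operatorname{tr}A_iH^sV_iH^t\Big].\end{aligned}$$
For Hermitian $A,Z$ and integers $s,t\ge0$ with $s+t>0$,
$$|\operatorname{tr}AH^sZH^t|\le\tfrac12\operatorname{tr}\big[(A^2+Z^2)|H|^{s+t}\big].$$
To check this, diagonalize $H$ and use $|A_{kl}Z_{lk}|\le\frac12(|A_{kl}|^2+|Z_{kl}|^2)$ together with $|x|^s|y|^t\le(s|x|^{s+t}+t|y|^{s+t})/(s+t)$.

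By (15), for any $\varepsilon,D>0$ and large $n$,
$$\mathbb E\operatorname{tr}H^{2d}\le\frac{n^\varepsilon}{n\eta}\,\mathbb E\big[\operatorname{tr}|H|^{2d-1}+\operatorname{tr}|H|^{2d-2}\big]+n^{-D}.$$
Let $x=(p^{-1}\mathbb E\operatorname{tr}H^{2d})^{1/(2d)}$. Hölder's inequality gives
$$x^{2d}\le\frac{n^\varepsilon}{n\eta}(x^{2d-1}+x^{2d-2})+n^{-D}.$$
Taking $D$ large, we get $x\le Cn^\varepsilon(n\eta)^{-1/2}$. Since $\mathbb E\|H\|^{2d}\le px^{2d}$ and $d$ is arbitrary, Markov's inequality completes the proof. ∎

## 5. Delocalization for every shape matrix

**Proposition 9.** If the weights are thick, then $(0,\infty)$ is delocalized, uniformly in $\Sigma$.

*Proof.* Rescale $\Sigma$ so that $z=1+\mathrm i\eta$, where $\eta\in[n^{-1+\varepsilon},1]$ and $\varepsilon<1$. In this proof write $q_i$ for $q_i(z)$, and put $\mathsf m=n^{-1}\operatorname{tr}R(z)$. This is the Stieltjes transform of a positive measure. We work on the event (5).

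**Step 1: concentration.** We have $\|\Sigma^{1/2}S^{-1/2}\|^2=\|Q\|\le C$, and likewise for $S_i$. Hence $\|R\|+\|R_i\|\le C/\eta$. Since $R-R_i$ has rank one, its trace and Frobenius norm are $O(1/\eta)$.

Treating the eigenvalues $\lambda_k$ of $S$ above and below $2$ separately, we get
$$\|R\|_F^2\le C\sum_k\frac{\lambda_k^2}{|\lambda_k-z|^2}\le Cn+\frac C\eta\operatorname{tr}(B\operatorname{Im}R)\le Cn\Big(1+\frac{\operatorname{Im}\mathsf m}\eta\Big).$$
Since $\operatorname{Im}R\ge0$, we also have $\|\operatorname{Im}R\|_F^2\le Cn\operatorname{Im}\mathsf m/\eta$. Thus (6) gives
$$q_i-\mathsf m\prec n^{-1/2}+\Psi,\qquad \operatorname{Im}q_i-\operatorname{Im}\mathsf m\prec\Psi,\qquad \Psi=\sqrt{\frac{\operatorname{Im}\mathsf m}{n\eta}}+\frac1{n\eta}.\tag{16}$$
The $z$-derivatives of $R$ and $R_i$ have norm $O(\eta^{-2})$. By a net argument, (16) holds simultaneously for all $\eta$. In particular, w.o.p., $q_i=\mathsf m+o(1+|\mathsf m|)$ uniformly.

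**Step 2: good scales.** Call $\eta$ *good* if $\eta=1$ or $n\eta\operatorname{Im}\mathsf m\ge n^{\varepsilon/2}$. We show that at every good $\eta$,
$$|\mathsf m|\le C,\qquad\min_i|1+w_i\mathsf m|\ge\kappa.\tag{17}$$
For $\eta=1$ this follows from $\|R\|\le C$, (13) and (16).

At any other good $\eta$, (16) gives $\operatorname{Im}q_j=(1+o(1))\operatorname{Im}\mathsf m$. By (13),
$$w_jg_j^*(\operatorname{Im}R)g_j=\frac{w_j\operatorname{Im}q_j}{|1+w_jq_j|^2}.$$
Sum this over $J$, and over all indices, and use (5). The result is
$$\kappa\le\frac1n\sum_{j\in J}\frac{w_j}{|1+w_jq_j|^2}\le\frac1n\sum_j\frac{w_j}{|1+w_jq_j|^2}\le C.\tag{18}$$
The lower bound shows that $|q_j|\le C$ for some $j\in J$. Hence $|\mathsf m|\le C_1$.

Suppose that $|1+w_i\mathsf m|\le s$ for some $i$ and some fixed $s\le1/2$. Then $w_i\ge a:=1/(2C_1)$, and for every $j$,
$$|1+w_jq_j|\le s+C_1|w_j-w_i|+o(1).$$
Use the upper bound in (18) for indices with $w_j\ge a/2$. For the other indices, use $|w_j-w_i|\ge a/2$. This gives
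$$\frac1n\sum_j\frac1{s^2+(w_j-w_i)^2}\le C_2,$$
with $C_2$ independent of $s$. For small $s$ this contradicts thickness. So (17) holds.

**Step 3: all scales.** Given $\eta$, let $\eta_*\ge\eta$ be the smallest good value. For $\eta\le t<\eta_*$,
$$|\mathsf m'(1+\mathrm it)|\le\frac{\operatorname{Im}\mathsf m(1+\mathrm it)}t\le\frac{n^{\varepsilon/2}}{nt^2}.$$
Integrating gives $|\mathsf m(1+\mathrm i\eta)-\mathsf m(1+\mathrm i\eta_*)|\le n^{-\varepsilon/2}$. So (17) holds at $\eta$ as well, with adjusted constants. By (16), $|1+w_iq_i|\ge\kappa$ w.o.p., and (13) gives (4). ∎

## 6. Proofs of Theorems 1 and 2 and Corollary 3

Let $\mathcal I$ be delocalized. Let $M$ be either the solution in Proposition 7 or $\hat S=X\operatorname{diag}(1/r_i)X^*$. In both cases
$$M-S=X\operatorname{diag}\big(\delta_i+O_\prec(1/n)\big)X^*$$
with $\delta$ admissible. Since $S\le L_{\lambda,\eta}/\eta$, the remainder contributes only $O_\prec(1/(n\eta))$ to the norm in Proposition 8. Hence
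$$\big\|L_{\lambda,\eta}^{-1/2}(M-S)L_{\lambda,\eta}^{-1/2}\big\|\prec(n\eta)^{-1/2}.\tag{19}$$

**Uniformity.** We need (19) simultaneously for all $\lambda\in\mathcal I$ and $\eta\in[n^{-1+\varepsilon_0},1]$. By (5), $\lambda_k(S)/\sigma_k\in[1/C,C]$ for every $k$. Let $\mathcal U=\bigcup_k[\sigma_k/(2C),2C\sigma_k]$.

If $\lambda\notin\mathcal U$, then $L_{\lambda,\eta}\ge S/2$, and (19) follows from $\|\delta\|_\infty\prec n^{-1/2}$. On $\mathcal I\cap\mathcal U$, take a net of mesh $1/n$ in $\log\lambda$, and take dyadic $\eta$. This net has polynomial size, uniformly in $\Sigma$. Moving to a nearest net point changes $L_{\lambda,\eta}$ by a bounded factor, so a union bound suffices.

**Eigenvalues.** Fix a small $\varepsilon>0$. We now know that w.o.p., for all $\lambda\in\mathcal I$ and $\eta\in[n^{-1+3\varepsilon},1]$,
$$S-tL_{\lambda,\eta}\le M\le S+tL_{\lambda,\eta},\qquad t=n^\varepsilon(n\eta)^{-1/2}\le\tfrac18 .$$
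The functions $x\mapsto x\pm t(|x-\lambda|+\eta\lambda)$ are increasing. By the min–max principle, $\lambda_k(M)$ lies between their values at $\lambda_k(S)$. If $\lambda_k(S)\in\mathcal I$, choose $\lambda=\lambda_k(S)$ to obtain
$$|\lambda_k(M)/\lambda_k(S)-1|\le t\eta .$$
Taking $\eta=n^{-1+3\varepsilon}$ proves the eigenvalue bound.

**Eigenvectors.** If $\mathrm{gap}_k<n^{-1+3\varepsilon}$, the trivial bound $1$ on the sine suffices. Otherwise take $\eta=\mathrm{gap}_k$, rescale so that $\lambda_k(S)=1$, and write $L=L_{1,\eta}$.

Let $y$ be the component of $\mathbf e=\mathbf e_k(M)$ orthogonal to $\mathbf e_k(S)$. On that orthogonal complement, $|S-\lambda_k(M)|\ge L/4$. Since $(S-\lambda_k(M))\mathbf e=(S-M)\mathbf e$,
$$\tfrac14\|L^{1/2}y\|\le\|L^{-1/2}(S-M)\mathbf e\|\le t\|L^{1/2}\mathbf e\|\le t\big(\sqrt\eta+\|L^{1/2}y\|\big).$$
Thus $\|y\|\le8t$, as required.

**Theorem 1.** Equal weights are thick, so Proposition 9 allows $\mathcal I=(0,\infty)$. By uniqueness, $T$ is a multiple of the solution $M$ from Proposition 7. The eigenvalue bound gives $\operatorname{tr}M/\operatorname{tr}S=1+O_\prec(1/n)$, so the normalization preserves (3). ∎

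**Theorem 2.** The main statement has just been proved, and (a) is Proposition 9.

For (b) we use Yang's local law for separable covariance matrices [Ya]. Under the hypotheses of (b), it provides $\kappa>0$ with the following property. For $|\operatorname{Re}z-\lambda_+|\le\kappa$ and $n^{-1+\varepsilon}\le\operatorname{Im}z\le1$, one has $\min_i|1+w_im(z)|\ge\kappa$ and, w.o.p.,
$$z\big[(X^*X-z)^{-1}\big]_{ii}=-\frac1{1+w_im(z)}+o(1).$$
This gives (4) for $\operatorname{Im}z\le1$. For bounded $z$ with $\operatorname{Im}z\ge1$, (4) is trivial. ∎

**Corollary 3.** Each stated limit is known with $S$ in place of the estimator:

- Part (a) is due to El Karoui [EK] for $\beta=2$ and to Lee and Schnelli [LS] for $\beta=1$.
- In (b), $S/c$ has the same nonzero eigenvalues as a Wishart matrix with population covariance $\operatorname{diag}(w)$ and sample size $p$. The theorem of Fan and Johnstone [FJ] applies, and it allows arbitrarily small weights.
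- Part (c) is the theorem of Ding and Yang [DY] for the variance profile $\sigma_aw_i/n$.

In (a), $\operatorname{tr}S=p+O_P(1)$, so Theorem 1 gives $\lambda_1(T_0)-\lambda_1(S)=o_P(n^{-2/3})$.

In (b), $m(\lambda_+)=-\xi$ and $1+\tilde m(\lambda_+)=c/(\lambda_+\xi)\ge\kappa$, so Theorem 2(b) applies. In (c), Theorem 2(a) applies. In both cases $\lambda_1(\hat C)-\lambda_1(S)=o_P(n^{-2/3})$. ∎

## 7. Linear spectral statistics

Now $\Sigma$ is well conditioned. All spectra below lie w.o.p. in a fixed compact interval of $(0,\infty)$. We modify $f$ away from this interval so that it is smooth and compactly supported.

### Proof of Theorem 4

**An exact factorization.** Let $Y=S^{-1/2}X$, with columns $y_i$. Since $w_i=1$, the law of $X$ is invariant under right multiplication by orthogonal, respectively unitary, matrices. So $Y$ is uniform on $\{YY^*=I\}$ and independent of $S$.

Let $I+\Delta$ be Tyler's estimator of $y_1,\dots,y_n$, normalized by $\operatorname{tr}\Delta=0$. By affine equivariance,
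$$T\ \text{ is a scalar multiple of }\ S^{1/2}(I+\Delta)S^{1/2}.$$
The matrix $\Delta$ is independent of $S$, and its law is invariant under orthogonal, respectively unitary, conjugation.

We use the Poincaré inequality on $SO(N)$ and $SU(N)$: a function with Lipschitz constant $a$ in the Frobenius norm has Haar variance at most $Ca^2/N$ [Me].

**The size of $\Delta$.** We have $y_i^*y_j=\Pi_{ij}=g_i^*Qg_j$. By (10) and (11),
$$\Pi_{ii}=\frac{q_i}{1+q_i}=c-c(1-c)\delta_i+O_\prec(1/n).$$
Proposition 7 and Lemma 6 give $\sum_ie^{h_i}\Pi_{ii}=p+O_\prec(1)$. Hence
$$\Delta=\sum_i\big(\delta_i+O_\prec(1/n)\big)y_iy_i^*,\qquad\|\Delta\|\prec n^{-1/2}.$$
Using Lemma 6 for the off-diagonal terms, we obtain
$$\operatorname{tr}\Delta^2=\sum_{i,j}\delta_i\delta_j|\Pi_{ij}|^2+O_\prec(n^{-1/2})=\frac1{(1-c)^2}\sum_i(\Pi_{ii}-c)^2+O_\prec(n^{-1/2}).$$
Each $\Pi_{ii}$ has the $\mathrm{Beta}(\beta p/2,\beta(n-p)/2)$ law, with mean $c$ and variance $c(1-c)/(1+\beta n/2)$. Moreover, $(\sum_i(\Pi_{ii}-c)^2)^{1/2}$ is a 2-Lipschitz function of a Haar matrix that conjugates a fixed projection to $\Pi$. Therefore
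$$\operatorname{tr}\Delta^2\to\frac{2c_0}{\beta(1-c_0)}\quad\text{in probability}.\tag{20}$$

**Expansion.** Let $A$ be $S$ or $S_0=pS/\operatorname{tr}S$, with eigenvalues $\lambda_k$. In an eigenbasis of $A$, the second-order resolvent expansion gives
$$\begin{aligned}\operatorname{tr}f(A+A^{1/2}\Delta A^{1/2})-\operatorname{tr}f(A)={}&\operatorname{tr}\big(Af'(A)\Delta\big)\\&+\frac12\sum_{k,l}\lambda_k\lambda_l\frac{f'(\lambda_k)-f'(\lambda_l)}{\lambda_k-\lambda_l}|\Delta_{kl}|^2+O(p\|\Delta\|^3).\end{aligned}$$
The quotient means $f''(\lambda_k)$ when $\lambda_k=\lambda_l$. The remainder is $O_\prec(n^{-1/2})$.

Condition on $S$ and on the spectrum of $\Delta$. Then $\Delta=O\Delta_0O^*$ with $O$ Haar distributed. The linear term has mean zero and Lipschitz constant at most $C\|\Delta\|_F$ in $O$. So it is $O_P(n^{-1/2})$.

The quadratic term has Lipschitz constant at most $C\|\Delta\|\,\|\Delta\|_F$, so it equals its conditional mean up to $o_P(1)$. Each $\Delta_{kk}$ has mean zero and variance at most $C\|\Delta\|^2/p$. The off-diagonal entries have a common second moment, which must therefore be
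$$\frac{\operatorname{tr}\Delta^2+O(\|\Delta\|^2)}{p(p-1)}.$$
By (20) and the convergence of the spectral distribution of $A$ to $\mu$, the quadratic term tends to $\mathfrak b(f)$ in probability.

The bound on the linear term also gives $\operatorname{tr}A\Delta=O_P(n^{-1/2})$. Rescaling $A+A^{1/2}\Delta A^{1/2}$ to have trace $\operatorname{tr}A$ therefore multiplies it by $1+O_P(n^{-3/2})$. This changes $\operatorname{tr}f$ by $o_P(1)$. Hence both $\operatorname{tr}f(T)-\operatorname{tr}f(S)$ and $\operatorname{tr}f(T_0)-\operatorname{tr}f(S_0)$ tend to $\mathfrak b(f)$. By (20), it also follows that $\|T-S\|\ge\kappa n^{-1/2}$ with probability tending to one.

Finally, suppose $\operatorname{tr}\Sigma=p$. Then $\int x\,d\mu_n=1$ and $\operatorname{tr}S-p=O_P(1)$. Taylor expansion in the factor $p/\operatorname{tr}S$ gives
$$\operatorname{tr}f(S_0)-p\int f\,d\mu_n=\operatorname{tr}\tilde f(S)-p\int\tilde f\,d\mu_n+o_P(1).$$
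The theorem of [BS] completes the proof. ∎

### Proof of Theorem 5

**(a)** Proposition 7 gives $\|\hat C-S\|_F^2\prec1$. By Taylor expansion,
$$\operatorname{tr}f(\hat C)-\operatorname{tr}f(S)=\sum_i\delta_iG_i+O_\prec(1),\qquad G_i=\big(X^*f'(XX^*)X\big)_{ii}.$$
The variable $G_i$ is a diagonal entry of the bounded Lipschitz function $t^2f'(t^2)$ applied to $\begin{pmatrix}0&X\\X^*&0\end{pmatrix}$. Lipschitz functions of Hermitian matrices are Lipschitz in the Frobenius norm. Gaussian concentration therefore gives $G_i-\mathbb EG_i\prec n^{-1/2}$. By (9) and Lemma 6,
$$\sum_i\delta_iG_i=\sum_i\delta_i\,\mathbb EG_i+O_\prec(1)\prec1 .$$

**(b)** Condition (M2) holds with probability tending to one. For a weight vector $w\in[0,C]^n$, let $S(w)$ be the corresponding Gaussian matrix and put $\mathcal F(w)=\mathbb E_g\operatorname{tr}f(S(w))$. The Gaussian Poincaré inequality bounds the variance of $\operatorname{tr}f(S(w))$ by a constant. So by (a), it suffices to prove the limit theorem for $\mathcal F(w)$ at the actual weights.

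The derivatives
$$\partial_i\mathcal F=\mathbb E_g\big[g_i^*\Sigma^{1/2}f'(S)\Sigma^{1/2}g_i\big]$$
are uniformly bounded. Consider any deterministic sequence of vectors $w\in[0,C]^n$ whose empirical laws converge to the law of $w(\tau,\gamma_0)$. We claim that
$$\max_i|\partial_i\mathcal F(w)-\Lambda'(w_i)|\to0.\tag{21}$$

The limit law has no atom at zero, so (5) holds for a suitable $J$ with fixed constants. For nonreal $z$, $n^{-1}\operatorname{tr}R(z)\to m_0(z)$ by [PS]. By (6) and (13),
$$g_i^*R(z)g_i-\frac{m_0(z)}{1+w_im_0(z)}\to0$$
in probability, uniformly in $i$. On the contour, the first term is bounded w.o.p., and hence so is the second. Cauchy's formula and dominated convergence prove (21). They also show that $\Lambda'$ is continuous.

Using the current value of $c$, let $\bar\gamma$ solve $\mathbb E\ell(\tau\bar\gamma)=1$, and let $\bar w_i=w(\tau_i,\bar\gamma)$. These weights are i.i.d., and $\bar\gamma\to\gamma_0$. Set
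$$a_n=\mathbb E\mathcal F(\bar w).$$
By (21) and bounded convergence, resampling one coordinate changes $\mathcal F(\bar w)-\sum_i\Lambda(\bar w_i)$ by $o(1)$ in $L^2$. The Efron–Stein inequality gives
$$\mathcal F(\bar w)-a_n=\sum_i\big(\Lambda(\bar w_i)-\mathbb E\Lambda(\bar w_i)\big)+o_P(\sqrt n).\tag{22}$$

The first two $\gamma$-derivatives of $w(\tau,\gamma)$ and $\ell(\tau\gamma)$ are bounded near $\gamma_0$, uniformly in $\tau$. Also $\partial_\gamma\mathbb E\ell(\tau\gamma)>0$. Linearizing the equation for $\gamma$ gives
$$\gamma-\bar\gamma=-\frac{n^{-1}\sum_i(\ell(\tau_i\bar\gamma)-1)}{\partial_\gamma\mathbb E\ell(\tau\gamma)|_{\gamma_0}}+o_P(n^{-1/2}).$$
Integrate (21) along the path from $\bar\gamma$ to $\gamma$ and use the law of large numbers. This yields
$$\mathcal F(w)-\mathcal F(\bar w)=-\varkappa\sum_i\big(\ell(\tau_i\bar\gamma)-1\big)+o_P(\sqrt n).\tag{23}$$
Add (22) and (23), and apply the central limit theorem for bounded triangular arrays. ∎
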